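\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{{\bf Definition}}[section]
\newtheorem{theorem}[definition]{{\bf Theorem}}
\newtheorem{lemma}[definition]{{\bf Lemma}}
\newtheorem{proposition}[definition]{{\bf Proposition}}
\newtheorem{corollary}[definition]{{\bf Corollary}}
\newtheorem{example}[definition]{{\bf Example}}

\def\C{{\mathbb C}}
\def\Tr{{\rm Tr}}
\def\dist{{\rm dist}}
\def\eps{\varepsilon}
\def\iV{{\cal V}}

\begin{document}

\begin{center}
{\Large Quasi-orthogonal decompositions of II$_1$ factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The observables of a quantum system with $d$ levels form the matrix algebra $M_d$. The continuous counterpart of $M_d$ is a II$_1$ factor $M$ with its trace $\tau$; an infinite spin chain at infinite temperature is an example. In both cases subfactors describe subsystems, and maximal Abelian subalgebras (MASAs) describe complete measurements. Subalgebras $A$ and $B$ are quasi-orthogonal when $\tau(ab)=\tau(a)\tau(b)$ for $a\in A$, $b\in B$. A family $(A_j)$ is a quasi-orthogonal decomposition of $M$ when
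\[
L^2(M)\ominus\C1=\bigoplus_j\,\bigl(L^2(A_j)\ominus\C1\bigr).
\]

This paper solves the existence problem for such decompositions in separable II$_1$ factors. Let $B_1,B_2,\ldots$ be nontrivial approximately finite dimensional tracial algebras, and put
\[
t(B)=\sup\{\min(\tau(p),1-\tau(p))\,|\,p\in B\mbox{ is a projection}\}.
\]
We prove that $M$ decomposes into small copies of the $B_j$ if and only if
\[
\sum_j t(B_j)=\infty .
\]
Smallness is an infinite index condition, which holds automatically for finite dimensional and for Abelian algebras. Finitely many small members can be prescribed in advance, and copies of $L^\infty[0,1]$ can be chosen maximal Abelian. We also prove that every II$_1$ factor, separable or not, decomposes into copies of any one such algebra $B$.

There are two reasons to study this problem. The first is state determination. For a decomposition $(A_j)$ with conditional expectations $E_j$, a square integrable density $\rho$ is recovered from its reductions without redundancy:
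\[
\rho=1+\sum_j\,(E_j(\rho)-1).
\]
Ohno \cite{Ohno} decomposed $M_{q^n}$ into copies of $M_q$ for odd prime powers $q$, while Petz and Kahn \cite{PK} showed that $M_4$ has no decomposition into copies of $M_2$. Weiner \cite{Weiner} asked which lists of algebras occur in a decomposition of $M_d$, and found obstructions beyond the count of dimensions. By our theorem, only one obstruction remains in the continuous case.

The second reason is the problem of mutually unbiased bases. A decomposition of $M_d$ into MASAs is the same as a complete set of such bases. Complete sets exist when $d$ is a prime power \cite{WF}, none is known otherwise, and many smaller sets cannot be extended \cite{MW}. For $d=6$, a computer-assisted proof shows that there are at most three bases \cite{six}. In contrast, we find that every separable II$_1$ factor has a complete set of mutually unbiased MASAs, and that every finite set is part of a complete one. This does not decide the problem in any finite dimension.

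Quasi-orthogonality in II$_1$ factors was introduced by Popa \cite{P83}. He later showed that a small subalgebra has quasi-orthogonal partners in the ultrapower \cite{P19}, and approximately quasi-orthogonal partners in $M$ \cite{P21}. Single projections with a prescribed conditional expectation are studied in \cite{BC}. The closest result on completeness is the recent solution of Kadison's problem of 1967, due to He, Tang and Zhang \cite{HTZ} in the separable case and to He, Tang, Xu and Zhang \cite{HTXZ} in general. They construct an orthonormal basis of self-adjoint unitaries, which corresponds to the case $B=\C^2$ with equal weights.

Section \ref{s2} shows how to add one subalgebra to a finite family. Section \ref{s3} treats decompositions of separable factors, and Section \ref{s4} those of arbitrary factors.

\section{Quasi-orthogonal subalgebras in II$_1$ factors}\label{s2}

Let $M$ be a II$_1$ factor, with operator norm $\|x\|$ and norms $\|x\|_p=\tau(|x|^p)^{1/p}$. Subalgebras are unital von Neumann subalgebras, and $E_Q$ is the trace preserving conditional expectation onto $Q$. An {\it embedding} is a unital trace preserving $*$-homomorphism. An {\it AFD algebra} is a von Neumann algebra with a faithful normal tracial state, again written $\tau$, which is generated by an increasing sequence of finite dimensional subalgebras.

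We use three standard facts.

\begin{enumerate}
\item[i.] Any two embeddings of a finite dimensional algebra in $M$ are unitarily conjugate. Hence an embedding of one of its subalgebras extends to it.
\item[ii.] Let $D\subset M$ be finite dimensional and $x_1,\ldots,x_k\in M$. Then $(E_D(x_l))_l$ lies in the $L^2$-closed convex hull of the tuples $(ux_lu^*)_l$, where $u$ is a unitary of $D'\cap M$. It is the element of least norm there, since $(D'\cap M)'\cap M=D$.
\item[iii.] If $-a\le x\le a$, then $\|x\|_2\le\|a\|_2$. Also $\|x\|_2^2\le\|x\|\,\|x\|_1$.
\end{enumerate}

Let $e_Q$ be the projection of $L^2(M)$ onto $L^2(Q)$. The basic construction $\langle M,e_Q\rangle$ carries the trace $\Tr(xe_Qy)=\tau(xy)$.

\begin{definition}{\rm
A subalgebra $Q$ is {\it small} if no non-zero projection of finite trace in $\langle M,e_Q\rangle$ commutes with $M$. A finite non-empty family of small subalgebras is {\it compatible} if their conditional expectations commute.}
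\end{definition}

Smallness is Popa's condition of uniform infinite index, $M\not\prec_MQ$. It holds for irreducible subfactors of infinite index \cite{P19}. Pairwise quasi-orthogonal small subalgebras are compatible. A compatible family stays compatible when we add a small subalgebra quasi-orthogonal to all its members.

\begin{proposition}\label{small}
A subalgebra $Q$ is small in each of the following cases.

\noindent{\rm (a)} $Q$ is of type I.

\noindent{\rm (b)} $Q$ is quasi-orthogonal to a copy of $L^\infty[0,1]$.

\noindent{\rm (c)} $\dim L^2(M)$ is uncountable and larger than $\dim L^2(Q)$.
\end{proposition}

\begin{proof}
Suppose that $f\ne0$ is a projection of finite trace which commutes with $M$.

In case (a), $f\langle M,e_Q\rangle f$ is a finite type I algebra containing the II$_1$ factor $Mf$. This is impossible.

In case (b), there is a unitary $u$ with $E_Q(u^k)=0$ for $k\ne0$. The projections $u^ke_Qu^{-k}$ are mutually orthogonal, and $\Tr(fu^ke_Qu^{-k})=\Tr(fe_Q)$ for all $k$. Since $\Tr(f)<\infty$, we get $fe_Q=0$. So $fxe_Q=0$ for all $x\in M$, and $f=0$.

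In case (c), $f$ is an $L^2(\Tr)$-limit of finite sums of operators $xe_Qy$. Its range therefore lies in the closed span of $XQ$ for a countable set $X\subset M$. But this range equals $L^2(M)p$ for a non-zero projection $p\in M$, so it has the dimension of $L^2(M)$.
\end{proof}

For subalgebras $Q_1,\ldots,Q_m$ we abbreviate $E_i=E_{Q_i}$. The next two lemmas are of a type due to Popa \cite{P81,P19}; we prove them in the form needed here.

\begin{lemma}\label{fine}
Let $Q_1,\ldots,Q_m$ be small, $F\subset M$ finite dimensional and $\eps>0$. There is a finite partition of unity $(g_l)$ by projections of $N=F'\cap M$ such that
\[
\tau(xg_l)=\tau(x)\tau(g_l)\quad(x\in F),\qquad \sum_l\|E_i(g_l)\|_2^2<\eps\quad(1\le i\le m).
\]
\end{lemma}

\begin{proof}
Let $Q$ be small and $(g_l)$ a partition in $N$. The operator $T=\sum_lg_le_Qg_l$ satisfies $\|T\|_{2,\Tr}^2=\sum_l\|E_Q(g_l)\|_2^2$, and refining the partition does not increase this number.

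The unitary group $G$ of $\bigoplus_lg_lNg_l$, acting by conjugation, fixes no non-zero vector of $L^2(\langle M,e_Q\rangle,\Tr)$. Otherwise a non-zero projection $f$ of finite trace would commute with $G$. Choose a minimal projection $e$ of $F$ and an index $l$ such that $h=pfp\ne0$, where $p=eg_l$. Then $h$ commutes with $pMp=p\,g_lNg_l$. Take finitely many partial isometries $v_k\in M$ with $v_1=p$, $v_k^*v_k\le p$ and $\sum v_kv_k^*=1$. The non-zero positive operator $\sum v_khv_k^*$ has finite trace and commutes with $M$, which contradicts smallness.

Hence $0$ is in the closed convex hull of the orbit of $T$, and some $u\in G$ satisfies $\|uTu^*-T\|_{2,\Tr}>\|T\|_{2,\Tr}$. We may take $u$ with finite spectrum. Refine the partition by its spectral projections. The new operator $T'$ commutes with $u$ and is orthogonal to $T-T'$. Thus $2\|T-T'\|_{2,\Tr}\ge\|T\|_{2,\Tr}$, and $\|T'\|_{2,\Tr}^2\le\frac34\|T\|_{2,\Tr}^2$. By iteration, all $m$ sums become as small as we wish.

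It remains to obtain the first condition. Let $z_1,\ldots,z_c$ be the minimal central projections of $F$, and refine so that each piece lies under one $z_a$. Represent the pieces $g\le z_a$ by consecutive subintervals of $[0,1]$ of lengths $\tau(g)/\tau(z_a)$. Cut them, inside the II$_1$ factors $z_aN$, at all end points which occur for any $a$. This gives a refinement $(g_{a,l})$ in which $\tau(g_{a,l})/\tau(z_a)$ does not depend on $a$. The projections $g_l=\sum_ag_{a,l}$ satisfy the first condition, and the sums have grown at most by the factor $c$.
\end{proof}

\begin{lemma}\label{mix}
Let $Q_1,\ldots,Q_m$ be small, $D\subset M$ finite dimensional and $\eps>0$.

\noindent{\rm (a)} For every finite dimensional $F\supset D$ there is a unitary $u\in D'\cap M$ with
\[
\|E_i(uxu^*-E_D(x))\|_2\le\eps\|x\|\qquad(x\in F,\ 1\le i\le m).
\]
{\rm (b)} For every $w$ in the center of $D$ with $0\le w\le1$, there is a projection $r\in D'\cap M$ with $E_D(r)=w$ and
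\[
\|E_i(x(r-w))\|_2\le\eps\|x\|\qquad(x\in D,\ 1\le i\le m).
\]
\end{lemma}

\begin{proof}
(a) It suffices to make the norms arbitrarily small for $x$ in a basis of $F$ consisting of self-adjoint contractions. Take $(g_l)$ from Lemma \ref{fine}. In the factor $g_lMg_l$, the expectation of $xg_l$ onto $Dg_l$ is $E_D(x)g_l$. By fact ii, there are independent, finitely valued random unitaries $u_l\in g_l(D'\cap M)g_l$ such that the mean of $X_l=u_lxg_lu_l^*$ is as close as we wish to $E_D(x)g_l$, for all basis elements $x$.

Put $u=\sum u_l$, so that $uxu^*=\sum X_l$. As $-g_l\le X_l\le g_l$, fact iii shows that the variance of $E_i(uxu^*)$ in $L^2(M)$ is at most $\sum_l\|E_i(g_l)\|_2^2$. Summing over $i$ and the basis, we see that some value of $u$ works.

(b) Choose a projection $r_0\in D'\cap M$ with $\tau(r_0z)=\tau(wz)$ for the minimal central projections $z$ of $D$. Then $E_D(r_0)=w$. Apply (a) to the algebra generated by $D$ and $r_0$, and put $r=ur_0u^*$.
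\end{proof}

We now turn approximate quasi-orthogonality into exact quasi-orthogonality. Fix a compatible family $Q_1,\ldots,Q_m$. The orthogonal projection onto the closed span of the $Q_i$ is
\[
P=\sum_{i=1}^m(1-E_1)\cdots(1-E_{i-1})E_i .
\]
It maps $M$ into $M$, preserves $\tau$ and the adjoint, and satisfies
\begin{equation}\label{P}
\|E_ix\|_2\le\|Px\|_2\le\sum_k\|E_kx\|_2,\qquad \|Px\|\le2^m\max_k\|E_kx\|.
\end{equation}
Fix also a finite dimensional algebra $B\ne\C$ with a faithful tracial state. Let $b_1,\ldots,b_n$ be a self-adjoint orthonormal basis of $B\ominus\C1$, and $K=\max\|b_j\|$. Let $\iV$ be the real space of $n$-tuples of traceless self-adjoint elements of $M$ fixed by $P$. On $\iV$ we use
\[
\langle h,y\rangle=\sum_j\tau(h_jy_j),\quad \|y\|_2^2=\langle y,y\rangle,\quad \|y\|_1=\sum_j\|y_j\|_1,\quad \|y\|=\max_j\|y_j\|.
\]
For embeddings $\pi,\pi'$ of $B$, put
\[
a(\pi)=(P\pi(b_j))_j\in\iV,\qquad \dist(\pi,\pi')=\sup_{\|b\|\le1}\|\pi(b)-\pi'(b)\|_1 .
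\]
Then $a(\pi)=0$ exactly when $\pi(B)$ is quasi-orthogonal to every $Q_i$. The first step replaces an error which is small in $L^2$ by one which is essentially small in operator norm.

\begin{lemma}\label{spike}
For $0<\eta<1$ there is $\delta=\delta(\eta,B,m)>0$ with the following property. If $\|a(\pi)\|_2<\delta$ and $\gamma>0$, then there are an embedding $\pi'$ and $v\in\iV$ such that
\[
\dist(\pi,\pi')\le3\eta,\qquad \|v\|\le\eta,\qquad \|a(\pi')-v\|_2<\gamma .
\]
\end{lemma}

\begin{proof}
Put $N=\pi(B)'\cap M$, and consider the convex sets
\begin{align*}
W&=\{w\in N\,|\,0\le w\le1,\ E_{\pi(B)}(w)=\eta1\},\\
Y&=\{(y_{ij})\,|\,y_{ij}=y_{ij}^*\in Q_i,\ \textstyle\sum_{i,j}\|y_{ij}\|_1\le1\}.
\end{align*}
The function $\Lambda(w,y)=\sum_{i,j}\tau(y_{ij}(1-w)\pi(b_j))$ is real. We claim that, for suitable $\delta$, every $y\in Y$ admits $w\in W$ with $\Lambda(w,y)\le2^{-m}\eta$.

Let $J$ and $R$ be large integers. For some $0\le k<J$, the spectral parts of the $y_{ij}$ with absolute value in $(R^k,R^{k+1}]$ have total $L^1$-norm at most $1/J$. Call these the middle parts. Call the parts with smaller absolute value low, and those with larger absolute value high. The join $q_0$ of the supports of the high parts has trace at most $R^{-k-1}$. The join $q$ of the range projections of $\pi(b)q_0$, $b\in B$, belongs to $N$, and
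\[
q_0\le q,\qquad \tau(q)\le(n+1)R^{-k-1}.
\]
If $R$ is large in terms of $\eta$ and $B$, then $\tau(qz)\le\eta\tau(z)$ for each minimal central projection $z$ of $\pi(B)$. So there are $c_z\in[0,\eta]$ such that
\[
w=q+\sum_zc_z(z-qz)\in W .
\]
The element $w-\eta$ is traceless with positive part $(1-\eta)q$, and hence $\|w-\eta\|_1\le2\tau(q)$.

The high parts contribute nothing to $\Lambda(w,y)$, because $q(1-w)=0$. The middle parts contribute at most $K/J$. For the low parts, write $1-w=(1-\eta)-(w-\eta)$ and use $\|E_i\pi(b_j)\|_2<\delta$. This gives
\[
\Lambda(w,y)\le\frac KJ+\frac{2mn(n+1)K}{R}+mnR^J\delta .
\]
Choosing $J$ and $R$ first, and then $\delta$, proves the claim.

The set $W$ is weak$^*$ compact, and $\Lambda$ is affine in each variable and weak$^*$ continuous in $w$. By the minimax theorem \cite{Sion}, one $w\in W$ serves all $y\in Y$. This means $\|E_i((1-w)\pi(b_j))\|\le2^{-m}\eta$ for all $i,j$. By (\ref{P}), the tuple $v=(P((1-w)\pi(b_j)))_j\in\iV$ satisfies $\|v\|\le\eta$.

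Approximate $w$ in norm by a positive contraction $w'\in N$ with finite spectrum. Apply Lemma \ref{mix}(b) to $w'$ and the algebra generated by $\pi(B)$ and $w'$. We get a projection $r$ for which $E_i(r\pi(b_j))$ is close to $E_i(w\pi(b_j))$ in $L^2$. For $D=\pi(B)(1-r)+\C r$ we have
\[
E_D(\pi(b_j))=(1-r)\pi(b_j)+\frac{\tau(w'\pi(b_j))}{\tau(w')}\,r,
\]
and the last coefficient tends to $0$ as $w'\to w$. Take $u$ from Lemma \ref{mix}(a) for $D$ and the algebra generated by $\pi(B)$ and $r$, and put $\pi'=u\pi(\cdot)u^*$. If the approximations are good enough, then $\|a(\pi')-v\|_2<\gamma$. Finally $\pi'(b)-\pi(b)\in rMr$, so $\dist(\pi,\pi')\le2\tau(r)\le3\eta$.
\end{proof}

The second step moves the error against any prescribed direction.

\begin{lemma}\label{step}
There is $c=c(B)>0$ with the following property. Given an embedding $\pi$, $y\in\iV$, $0<t<1$ and $\gamma>0$, there are an embedding $\pi'$ and $h\in\iV$ such that
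\begin{gather*}
\dist(\pi,\pi')\le2t,\qquad \|a(\pi')-(1-t)a(\pi)-h\|_2<\gamma,\\
\|h\|_2\le2mK\sqrt n\,t,\qquad \langle h,y\rangle\le-ct\|y\|_1 .
\end{gather*}
\end{lemma}

\begin{proof}
Number the basis so that $\|y_1\|_1\ge\|y\|_1/n$, and put $c_1=1/(2(n+1)^2)$. (For $y=0$ the estimates involving $y$ are trivial.) We first find a finite dimensional $D\supset\pi(B)$ and a contraction $x\in D$ with
\begin{equation}\label{capture}
|\tau(xy_1)|\ge c_1\|y_1\|_1 .
\end{equation}
In a partition of unity by minimal projections of $\pi(B)$, some $e,e'$ satisfy $\|ey_1e'\|_1\ge2c_1\|y_1\|_1$.

Suppose that $e$ and $e'$ are inequivalent in $\pi(B)$. Let $ey_1e'=v|ey_1e'|$ be the polar decomposition, and put $x=v^*$. Adjoining $vv^*$ and $v^*v$ to $\pi(B)$ gives a finite dimensional algebra, in which these are minimal projections of different simple summands. Adjoining $v$ merges the two summands, and gives $D$.

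Otherwise take $k\in\pi(B)$ with $kk^*=e$ and $k^*k=e'$. The real or the imaginary part of $ey_1k^*\in eMe$ has $L^1$-norm at least $c_1\|y_1\|_1$. Let $s'\in eMe$ be its sign, $x=k^*s'$, and $D$ the algebra generated by $\pi(B)$ and $s'$. In both cases (\ref{capture}) holds.

Apply Lemma \ref{mix}(b) with $w=t1$, to the $Q_i$ together with the Abelian algebra generated by $y_1$. We get a projection $r\in D'\cap M$ with $E_D(r)=t1$, such that $P(r\pi(b_j))$ is as close to $tP\pi(b_j)$ in $L^2$ as we wish, and
\[
\|E_i(r)\|_2\le2t,\qquad \|ry_1r\|_1-|\tau(ry_1)|\ge\tfrac12c_1t\|y_1\|_1 .
\]
For the last inequality, note that $\tau(x\,ry_1r)=\tau(xry_1)$ is close to $t\tau(xy_1)$ and that $\tau(ry_1)$ is close to $0$.

Let $\lambda$ be a median of $ry_1r$ in $rMr$. There is a traceless self-adjoint unitary $s$ of $rMr$ with $s(ry_1r-\lambda r)=|ry_1r-\lambda r|$. Since $|\lambda|t\le\|ry_1r-\lambda r\|_1+|\tau(ry_1)|$,
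\[
\tau(sy_1)=\|ry_1r-\lambda r\|_1\ge\tfrac12\bigl(\|ry_1r\|_1-|\tau(ry_1)|\bigr)\ge\tfrac14c_1t\|y_1\|_1 .
\]

Take an embedding $\sigma$ of $B$ in $(rMr,\tau/t)$. Write $-b_1/K=\sum\lambda_ke_k$, where the $e_k$ are minimal projections with sum $1$. In each corner $\sigma(e_k)M\sigma(e_k)$ choose a self-adjoint unitary of normalized trace $\lambda_k$. Their sum $s_0$ satisfies $\tau(\sigma(b)s_0)=-t\tau(bb_1)/K$ for $b\in B$. It is traceless, so after conjugating $\sigma$ we may assume $s_0=s$.

The expectation of $\sigma(b_j)$ onto $\C r+\C s$ is now $-s/K$ for $j=1$, and $0$ for $j>1$. By fact ii, a further unitary conjugate $\rho$ of $\sigma$ in $rMr$ satisfies
\[
\sum_j\tau(y_j\rho(b_j))\le-\frac{\tau(sy_1)}{2K}\le-ct\|y\|_1,\qquad c=\frac{c_1}{8Kn}.
\]
Put $\pi'(b)=(1-r)\pi(b)+\rho(b)$ and $h_j=P\rho(b_j)$. The homomorphism $\pi'$ preserves the trace because $E_D(r)=t1$. From $-Kr\le\rho(b_j)\le Kr$, fact iii and (\ref{P}), we get $\|h_j\|_2\le2mKt$. The other assertions hold by construction.
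\end{proof}

The two lemmas are combined by the argument of Blackwell's approachability theorem \cite{Blackwell}.

\begin{proposition}\label{exact}
For $\eps>0$ there is $\delta=\delta(\eps,B,m)>0$ such that every embedding $\pi$ with $\|a(\pi)\|_2<\delta$ is within distance $\eps$ of an embedding $\pi'$ with $a(\pi')=0$.
\end{proposition}

\begin{proof}
We first find $\delta_0(\eps)$ such that an error below $\delta_0(\eps)$ can be made arbitrarily small within distance $\eps$. Put $T=\min(\eps/4,1)$ and $\eta=\min(cT,\eps/6)$, and let $\delta_0(\eps)$ be the constant of Lemma \ref{spike}. For any $\gamma>0$, that lemma gives $\pi_0$ and $v$ with $\|v\|\le\eta$ and $\|a(\pi_0)-v\|_2<\gamma$.

Let $\ell$ be large and $t=T/\ell$. For $0\le k<\ell$, obtain $\pi_{k+1}$ and $h^{(k)}$ from $\pi_k$ by Lemma \ref{step} with the direction
\[
y^{(k)}=a(\pi_k)-(1-k/\ell)v .
\]
Up to an error which is as small in $L^2$ as we wish,
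\[
y^{(k+1)}=(1-t)y^{(k)}+h^{(k)}+\mu_kv,\qquad \mu_k=\frac1\ell-t\Bigl(1-\frac k\ell\Bigr)\in\Bigl[0,\frac1\ell\Bigr].
\]
Since $\mu_k\|v\|\le ct$, we have $\langle h^{(k)}+\mu_kv,y^{(k)}\rangle\le0$. Moreover $\|h^{(k)}+\mu_kv\|_2\le C/\ell$, where $C=(2mK+1)\sqrt n$. So we can arrange
\[
\|y^{(k+1)}\|_2^2\le\|y^{(k)}\|_2^2+2C^2/\ell^2 .
\]
Hence $\|a(\pi_\ell)\|_2^2\le\gamma^2+2C^2/\ell$, while $\dist(\pi,\pi_\ell)\le3\eta+2T\le\eps$.

Now let $\delta=\delta_0(\eps/2)$. For $k=1,2,\ldots$, move by at most $2^{-k}\eps$ and reduce the error below $\min(2^{-k},\delta_0(2^{-k-1}\eps))$. By fact iii the embeddings converge pointwise in $L^2$. Their limit is the required embedding.
\end{proof}

We can now add a whole AFD algebra to the family.

\begin{proposition}\label{extend}
Let $Q_1,\ldots,Q_m$ be compatible, and let the AFD algebra $B$ be generated by finite dimensional subalgebras $C_0\subset C_1\subset\cdots$. Let $\pi_0$ be an embedding of $C_0$ with image quasi-orthogonal to all $Q_i$, and let $\eps>0$. Then there is an embedding $\sigma$ of $B$ with $\dist(\sigma|_{C_0},\pi_0)\le\eps$, whose image is small and quasi-orthogonal to all $Q_i$. If $M$ is separable and $B=L^\infty[0,1]$, the image can be chosen to be a MASA.
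\end{proposition}

\begin{proof}
Suppose that $\pi_k$ embeds $C_k$ quasi-orthogonally to the $Q_i$. Extend it to $C_{k+1}$, and conjugate the extension by a unitary from Lemma \ref{mix}(a) with $D=\pi_k(C_k)$. The result still extends $\pi_k$. Its error is arbitrarily small, because $E_iE_D$ vanishes on traceless elements. Proposition \ref{exact} changes it by at most $2^{-k-1}\eps$ into an embedding $\pi_{k+1}$ without error. The limit of the $\pi_k$ preserves the trace on $\bigcup C_k$, and extends to an embedding $\sigma$ of $B$ which is quasi-orthogonal to all $Q_i$.

To make the image small, first use this construction, starting from $\C1$, to find a copy $A$ of $L^\infty[0,1]$ quasi-orthogonal to $Q_1,\ldots,Q_m,\pi_0(C_0)$. Then construct $\sigma$ for the family $Q_1,\ldots,Q_m,A$, and apply Proposition \ref{small}(b).

To obtain a MASA we choose the Abelian algebras $C_k$, $k\ge1$, during the induction, as in \cite{P81}. Let $(x_k)$ be an $L^2$-dense sequence of self-adjoint elements, each term occurring infinitely often. Given $\pi_k$, split each minimal projection $e$ of $\pi_k(C_k)$ into $N\ge2$ projections of equal trace. By the spectral theorem, for large $N$ this can be done so that the resulting algebra $D$ contains an element $x'$ with
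\[
\Bigl\|\sum_eex_ke-x'\Bigr\|_2<2^{-k}.
\]
The $N$ projections under $e$ are the diagonal of a copy of $M_N$ in $eMe$. Let $f$ run through the rank one projections of the Fourier bases of these copies. Then
\[
E_D(f)=e/N\quad(f\le e),\qquad \sum_ffx'f\in\pi_k(C_k).
\]
Both relations persist when the $f$ are conjugated by a unitary of $D'\cap M$. By Lemma \ref{mix}(a), we may therefore assume that $E_i(f)$ is arbitrarily close to $E_i(e)/N=\tau(f)1$. Let $C_{k+1}$ be the algebra spanned by the $f$, and correct its embedding by Proposition \ref{exact}.

Before the correction, $\sum fx_kf$ has $L^2$-distance less than $2^{-k}$ from the span of the $f$. Choose this correction and all later ones so small that the same holds for the limits of the projections $f$. The limit algebra $A$ is diffuse and Abelian, hence a copy of $L^\infty[0,1]$, and the identification can be chosen to extend the limit embedding of $C_0$. If $x=x^*\in A'\cap M$, then $\sum fxf=x$. So the distance from $x$ to $A$ is at most $\|x-x_k\|_2+2^{-k}$ for every $k$, and $x\in A$.
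\end{proof}

\section{Quasi-orthogonal decompositions of separable II$_1$ factors}\label{s3}

Adding subalgebras one after another need not exhaust $L^2(M)$. We have to approximate a given vector by finitely many new projections whose traces are prescribed and may tend to $0$. We begin with a commutative model. The use of the harmonic series in its proof is taken from \cite{HTZ}.

\begin{lemma}\label{model}
Let $0<t_j\le1/2$, $\sum_jt_j=\infty$ and $\eps>0$. There is $L_0$ with the following property. Let $\xi$ be a real function on a finite probability space $\Omega$, with mean $0$ and $|\xi|\le1$. Then, on a finite extension of $\Omega$, there are indicator functions $p_1,\ldots,p_L$ with $0\le L\le L_0$ such that:
\begin{enumerate}
\item[\rm (a)] the $p_j$ are pairwise independent and have means $t_j$;
\item[\rm (b)] the conditional expectation of $p_j$ given $\Omega$ is $t_j+c_j\xi$, where $|c_j|\le1/\eps$;
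\item[\rm (c)] the $L^2$-distance from $\xi$ to the span of the $p_j-t_j$ is less than $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the indices into consecutive finite blocks, on each of which the sum $T$ of the $t_j$ lies in $[1/4,3/4]$. For one block, define a probability measure $\mu$ on its subsets with at most two elements:
\[
\mu(\{j,k\})=t_jt_k,\qquad \mu(\{j\})=t_j(1-T+t_j),\qquad \mu(\emptyset)=1-T+\sum_{j<k}t_jt_k .
\]
Let $p_j$ indicate that the subset contains $j$. These functions are pairwise independent with means $t_j$. The sum $S=\sum(p_j-t_j)$ over the block satisfies $|S|\le2$ and $\|S\|_2^2\ge1/8$.

Start with $\Omega_0=\Omega$ and $\xi_0=\xi$. Suppose that $l-1$ blocks have been realized on $\Omega_{l-1}$, and that $\xi_{l-1}$ is the component of $\xi$ orthogonal to all $p_j-t_j$ constructed so far. Stop if $\|\xi_{l-1}\|_2<\eps$. Otherwise, take $\mu$ and $S$ for the $l$th block. Let $\Omega_l$ be the product space, with density
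\[
1+\frac{\xi_{l-1}\,S}{2\|\xi_{l-1}\|_\infty}
\]
relative to the product measure. This density is non-negative and leaves both marginals unchanged. For $j$ in the new block, the conditional expectation of $p_j$ given $\Omega_{l-1}$ is
\begin{equation}\label{cond}
t_j+\frac{t_j(1-t_j)}{2\|\xi_{l-1}\|_\infty}\,\xi_{l-1}.
\end{equation}
Hence $p_j$ is independent of each earlier indicator, and the new orthogonal component is
\[
\xi_l=\xi_{l-1}-\alpha_lS,\qquad \alpha_l=\frac{\|\xi_{l-1}\|_2^2}{2\|\xi_{l-1}\|_\infty}.
\]
By (\ref{cond}) and induction, the conditional expectations of $p_j-t_j$ and $\xi_l$ given $\Omega$ are multiples of $\xi$. The bound in (b) follows from $\|c_j\xi\|_2\le1$ and $\|\xi\|_2\ge\eps$.

Bessel's inequality gives $\sum\alpha_l^2\le8$, and therefore
\[
\|\xi_{l-1}\|_\infty\le1+2\sum_{k<l}\alpha_k\le7\sqrt l .
\]
As long as the process continues, $\alpha_l^2\ge\eps^4/(196\,l)$. The number of blocks used is thus bounded in terms of $\eps$.
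\end{proof}

The model can be carried into $M$ without losing quasi-orthogonality to a given family.

\begin{lemma}\label{approx}
Let $Q_1,\ldots,Q_m$ be compatible, $(t_j)$ as in Lemma \ref{model}, $x=x^*\in M$ and $\eps>0$. There are projections $q_1,\ldots,q_L$ with $\tau(q_j)=t_j$ such that the algebras $\C q_j+\C(1-q_j)$ are quasi-orthogonal to each other and to all $Q_i$, and the $L^2$-distance from $x$ to $\sum_iQ_i+\sum_j\C q_j$ is less than $\eps$.
\end{lemma}

\begin{proof}
The element $\xi=x-Px$ is bounded and self-adjoint, and $E_i(\xi)=0$ for all $i$. By scaling we may assume $\|\xi\|\le1/2$. Choose traceless self-adjoint contractions $\xi_\nu$ with finite spectrum which converge to $\xi$ in norm, and let $D_\nu$ be the algebra generated by $\xi_\nu$.

Apply Lemma \ref{model} to $\xi_\nu$ with $\eps/2$, and realize the extension as an Abelian subalgebra $F_\nu\supset D_\nu$ of $M$. Passing to a subsequence, we may assume that $L$ is constant. Conjugate $F_\nu$ by a unitary from Lemma \ref{mix}(a), with tolerance $1/\nu$. This unitary fixes $\xi_\nu$. We obtain projections $p_{j,\nu}$ which satisfy (a) and (c) of Lemma \ref{model}. By (b) of that lemma, $\|E_i(p_{j,\nu})-t_j\|_2\to0$.

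By induction on $j$, we find for all large $\nu$ projections $q_{j,\nu}$ of trace $t_j$ with the required quasi-orthogonality and with $\|q_{j,\nu}-p_{j,\nu}\|_2\to0$. Consider the compatible family formed by the $Q_i$ and the algebras of $q_{k,\nu}$, $k<j$. As $\tau(p_{j,\nu}q_{k,\nu})\to t_jt_k$, the embedding of $\C^2$ given by $p_{j,\nu}$ has error tending to $0$ relative to this family. The constant in Proposition \ref{exact} does not depend on $\nu$, so that proposition supplies $q_{j,\nu}$.

The $p_{j,\nu}-t_j$ are orthogonal and have fixed non-zero norms. So the coefficients of the best approximation to $\xi_\nu$ are bounded independently of $\nu$, and $q_j=q_{j,\nu}$ works for large $\nu$.
\end{proof}

We arrive at the main theorem. The choice $m=1$, $Q_1=\C1$ gives the case in which no member is prescribed.

\begin{theorem}\label{main}
Let $M$ be a separable II$_1$ factor, $Q_1,\ldots,Q_m$ a compatible family, and $(B_j)$ a finite or infinite sequence of AFD algebras different from $\C$. The following conditions are equivalent.

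\noindent{\rm (a)} There are embeddings of the $B_j$ with small images $A_j$ such that
\[
L^2(M)\ominus\sum_iQ_i=\bigoplus_j\,\bigl(L^2(A_j)\ominus\C1\bigr).
\]
{\rm (b)} $\sum_jt(B_j)=\infty$.

\noindent When they hold, $A_j$ can be chosen maximal Abelian for all $j$ with $B_j=L^\infty[0,1]$.
\end{theorem}

\begin{proof}
Assume (b). Every projection of $B_j$ is an $L^2$-limit of projections in a fixed generating sequence of finite dimensional subalgebras. So some member of that sequence contains a projection $p_j$ with trace $t_j\in[t(B_j)/2,1/2]$. Then $\sum t_j=\infty$. Let $(x_k)$ be an $L^2$-dense sequence of self-adjoint elements of $M$, each term occurring infinitely often.

Suppose that $A_1,\ldots,A_J$ have been constructed before stage $k$. Apply Lemma \ref{approx} to the family $Q_1,\ldots,Q_m,A_1,\ldots,A_J$, the numbers $(t_j)_{j>J}$, the element $x_k$ and the tolerance $2^{-k}$. This gives projections $q_{J+1},\ldots,q_{J+L}$.

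Treat these projections one at a time. For $q_j$, apply Proposition \ref{extend} to $B_j$, the initial embedding $p_j\mapsto q_j$, and the family of all the other algebras present at that moment. This replaces $\C q_j+\C(1-q_j)$ by a small copy $A_j$ of $B_j$, which is a MASA if $B_j=L^\infty[0,1]$. The algebra $A_j$ contains a projection arbitrarily close to $q_j$. So we can keep $x_k$ within distance $2^{-k}$ of the span of the enlarged family.

Finish the stage by adding one more algebra $A_{J+L+1}$, using Proposition \ref{extend} with $C_0=\C1$. In this way every $B_j$ is eventually used. The closed span of all the algebras contains every $x_k$, which proves (a).

Conversely, assume (a) and $\sum t(B_j)<\infty$. Choose $J$ with $\sum_{j>J}t(B_j)<1/4$. For $j>J$, a MASA of $A_j$ has no projection with trace in $[1/3,2/3]$, so it has an atom $z_j$ of trace greater than $2/3$. This projection is minimal in $A_j$. It is also central, since otherwise it would be equivalent to a projection orthogonal to it. Moreover $\tau(1-z_j)\le t(B_j)$. Thus the projection $q=\bigvee_{j>J}(1-z_j)$ satisfies
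\[
\tau(q)<1/4,\qquad A_j\subset\C(1-q)+qMq\quad(j>J).
\]
By Lemma \ref{mix}(a) with $D=\C1$, there are traceless self-adjoint unitaries $s$ with arbitrarily small expectations onto $Q_1,\ldots,Q_m,A_1,\ldots,A_J$. By (a), the projection of such an $s$ onto $\C(1-q)+L^2(qMq)$ has norm arbitrarily close to $1$. But its squared norm is
\[
\|qsq\|_2^2+\frac{\tau(sq)^2}{1-\tau(q)}\le\frac14+\frac1{12},
\]
which is a contradiction.
\end{proof}

\begin{corollary}
Let $M$ be a separable II$_1$ factor.

\noindent{\rm (a)} A finite family of pairwise quasi-orthogonal subalgebras can be completed to a decomposition by a sequence of MASAs if and only if its members are small. In particular, every finite set of mutually unbiased MASAs is contained in a complete set.

\noindent{\rm (b)} For every $n\ge2$ and every subalgebra $A\simeq M_n$, there are unitaries $W_j$ such that the algebras $W_jAW_j^*$ form a quasi-orthogonal decomposition of $M$.
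\end{corollary}

\begin{proof}
We have $t(L^\infty[0,1])=1/2$ and $t(M_n)\ge1/3$, so Theorem \ref{main} applies. Necessity in (a) is Proposition \ref{small}(b), and the unitaries in (b) come from fact i.
\end{proof}

\begin{example}{\rm
Let $B_j=\C^2$ with weights $t_j\le1/2$ and $1-t_j$. Every separable II$_1$ factor decomposes into copies of the $B_j$ when $t_j=1/(j+1)$, and none does when $t_j=1/(j+1)^2$.

The prescribed family has to be finite. Complete a two dimensional subalgebra $Q_1$ by MASAs, and then remove $Q_1$. The remaining MASAs are mutually unbiased and their closed span has codimension one. This set is not complete, and no MASA can be added to it.}
\end{example}

\section{Quasi-orthogonal decompositions of arbitrary II$_1$ factors}\label{s4}

We finally remove separability, so that ultraproducts of matrix algebras are covered as well. The induction below is the reason for allowing compatible families in the previous sections.

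\begin{theorem}\label{general}
Let $M$ be any II$_1$ factor, $Q_1,\ldots,Q_m$ a compatible family, and $B\ne\C$ an AFD algebra. There is a family $(A_\gamma)$ of copies of $B$ such that
\[
L^2(M)\ominus\sum_iQ_i=\bigoplus_\gamma\,\bigl(L^2(A_\gamma)\ominus\C1\bigr).
\]
In particular, $M$ has a quasi-orthogonal decomposition into copies of $B$.
\end{theorem}

\begin{proof}
We use induction on the cardinal $\kappa=\dim L^2(M)$, for all $m$ at once. The countable case is Theorem \ref{main}. Let $\kappa$ be uncountable, and let $(x_\alpha)_{\alpha<\kappa}$ be $L^2$-dense in $M$.

Call a subfactor {\it invariant} if every $E_i$ maps it into itself. Each infinite dimensional subalgebra lies in an invariant II$_1$ subfactor whose $L^2$-space has the same dimension. To see this, take an $L^2$-dense subset of least cardinality. For each $x$ in it, adjoin the $E_i(x)$ and countably many unitaries which average $x$ to $\tau(x)1$ as in fact ii. Repeat this countably many times.

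By Proposition \ref{extend}, for each $i$ there is a copy of $L^\infty[0,1]$ quasi-orthogonal to $Q_i$. Let $N_0$ be a separable invariant subfactor containing these copies. We construct an increasing chain of invariant subfactors $N_\alpha$, $\alpha<\kappa$, with $\dim L^2(N_\alpha)\le\max(|\alpha|,\aleph_0)$. At a limit ordinal, take the weak closure of the union, which is again an invariant subfactor. Given $N_\alpha$, Propositions \ref{small}(c) and \ref{extend} provide a copy of $L^\infty[0,1]$ quasi-orthogonal to $N_\alpha$. Choose $N_{\alpha+1}$ containing this copy, $N_\alpha$ and $x_\alpha$. Then
\begin{equation}\label{chain}
L^2(M)=L^2(N_0)\oplus\bigoplus_{\alpha<\kappa}\bigl(L^2(N_{\alpha+1})\ominus L^2(N_\alpha)\bigr).
\end{equation}

By invariance, $E_i$ commutes with $E_{N_\alpha}$ and restricts on $N_\alpha$ to the expectation onto $Q_i\cap N_\alpha$. By Proposition \ref{small}(b), $Q_i\cap N_\alpha$ is small in $N_\alpha$, and $N_\alpha$ is small in $N_{\alpha+1}$. Hence the $Q_i\cap N_0$ are compatible in $N_0$, and
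\[
Q_1\cap N_{\alpha+1},\ \ldots,\ Q_m\cap N_{\alpha+1},\ N_\alpha
\]
are compatible in $N_{\alpha+1}$. The induction hypothesis applies to these families. It decomposes the intersection of $\bigcap_i\ker E_i$ with each summand of (\ref{chain}) into traceless parts of copies of $B$. The direct sum of these intersections is $\bigcap_i\ker E_i=L^2(M)\ominus\sum_iQ_i$.
\end{proof}

For example, every II$_1$ factor decomposes into copies of $M_n$ for each $n\ge2$, and into hyperfinite II$_1$ subfactors. For $B=L^\infty[0,1]$ we obtain unitaries $u_\gamma$ such that $1$ and the powers $u_\gamma^k$, $k\ne0$, form an orthonormal basis of $L^2(M)$. This strengthens the solution of Kadison's problem. In the non-separable case the proof does not make the Abelian algebras maximal, and we do not know whether that is always possible.

\end{document}
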